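\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cinfty}{\mathscr{C}^\infty}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\qJ}{\boldsymbol{J}}
\newcommand{\qD}{\boldsymbol{D}}
\newcommand{\qI}{\boldsymbol{\mathcal{I}}_C}
\newcommand{\qres}{\boldsymbol{\iota^*}}
\newcommand{\qdel}{\boldsymbol{\partial}}
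\newcommand{\qdelta}{\boldsymbol{\delta}}
\DeclareMathOperator{\prol}{prol}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title{A Short Proof that BRST Reduction is Compatible\\ with $^*$-Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Esposito, Kraft and Waldmann showed that, for a compact Lie group and
  a Hermitian star product, the quotient formed from the quantum BRST
  operator and its adjoint agrees with the quantum BRST cohomology in
  ghost number zero. We give a short proof of their theorem. The
  algebra-valued inner product and the $^*$-representation of the
  original argument are replaced by one commutator and one integral
  over the group.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

The purpose of this note is to give an elementary proof of the main
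theorem of \cite{EKW}, which equips the BRST reduction of a Hermitian
star product with a $^*$-involution. In deformation quantization
\cite{BFFLS} the observables on a Poisson manifold $M$ form an algebra
$(\Cinfty(M)[[\lambda]],\star)$, and $\star$ is called
\emph{Hermitian} if $\cc{f\star h}=\cc{h}\star\cc{f}$. If a Lie group
$\G$ acts on $M$ with momentum map $J$, classical reduction \cite{MW}
passes to the constraint surface $C=J^{-1}(\{0\})$ and then to its
orbit space. Kostant and Sternberg \cite{KS} described this procedure
by means of the BRST complex. Starting from a quantum momentum map
$\qJ$ in the sense of \cite{Xu}, Bordemann, Herbig and Waldmann
\cite{BHW} quantized that complex. For proper actions they identified
the cohomology $\A_\red$ of the quantum BRST operator $\qD$ in ghost
number zero with $\Cinfty(C)^\G[[\lambda]]$. The identification is
given by a deformed restriction map $\qres$, applied to the ghost-free
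part $a_0$ of a cocycle $a$.

Esposito, Kraft and Waldmann \cite{EKW} introduced an involution on
the BRST algebra which exchanges ghosts and antighosts. It does not
preserve $\ker\qD$, so they considered the adjoint operator $\qD^*$
and the BRST quotient
\begin{equation}
  \frac{\ker\qD\cap\ker\qD^*}{\image\qD\cap\image\qD^*},
\end{equation}
whose part $\widetilde{\A}_\red$ of ghost number zero is a
$^*$-algebra. Their main result \cite[Sect.~4.2]{EKW} is that for
compact $\G$
\begin{equation}
  \widetilde{\A}_\red\cong\Cinfty(C)^\G[[\lambda]]\cong\A_\red .
\end{equation}
Their proof, the only one we know of in the literature, uses a
contracting homotopy of an augmented BRST complex to reduce the claim
to the identity $\cc{\qres a_0}=\qres\cc{a_0}$. This identity is then
deduced from two constructions of Gutt and Waldmann
\cite[Sect.~5]{GW}: a Hermitian inner product on
$\Cinfty(C)[[\lambda]]$ with values in the invariant functions, and an
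adjointable action of the star product algebra on this space. Both
depend in turn on \cite[Cor.~4.6]{GW}, which states that $\qres$
commutes with complex conjugation on invariant functions.

We need none of these results. The point is to show that if $a$ is
exact and $a^*$ is closed, then $a^*$ is exact. Now $a_0$ lies in the
left ideal generated by the components of $\qJ$, so $\cc{a_0}$ lies in
the corresponding right ideal. Moving $\qJ$ back to the other side
shows that $\qres\cc{a_0}$ is a sum of derivatives along the orbits.
It is also invariant, because $a^*$ is closed. Averaging over $\G$
shows that it vanishes, and this means that $a^*$ is exact. The
compact case of \cite[Cor.~4.6]{GW} comes out as a consequence.

The averaging device itself is classical. For reductive symmetries it
shows that the left and the right ideal generated by the Lie algebra
have the same invariant elements, see \cite[Sect.~9.1]{Dix} for
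enveloping algebras and \cite{Eti} for the setting of quantum
Hamiltonian reduction. A similar mechanism is at work in
\cite[Sect.~4]{GW}, where one integrates over $C$ against a density,
and averaging operators are used for the reduction of states in
\cite{SS}. Our contribution is the observation that averaging applies
directly to $\qres\cc{a_0}$, although $a_0$ itself need not be
invariant, and that this alone proves the theorem.

The note is arranged as follows. Section~\ref{sec:Preliminaries}
collects the definitions together with the description of $\A_\red$
from \cite{BHW}, which is the only result we use and which does not
involve the involution. Section~\ref{sec:Comparison} contains the
theorem and its proof. For completeness, Appendix~\ref{sec:Appendix}
derives the result of \cite{BHW} from the classical Koszul resolution.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{The Quantum BRST Complex and Cohomology}

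Throughout, $(M,\star,\G,\qJ,C)$ is a \emph{Hamiltonian quantum
$\G$-space with regular constraint surface} as in \cite{EKW}. Thus
$\Phi$ is a Hamiltonian action of $\G$ on the symplectic or Poisson
manifold $M$, its equivariant momentum map $J$ has $0$ as a value and
as a regular value, and $\iota\colon C=J^{-1}(\{0\})\to M$ is the
inclusion. The quantum momentum map
$\qJ\in\Cinfty(M,\g^*)[[\lambda]]$ has classical limit $J$ and, like
$J$, takes values in the real dual $\g^*$. We assume that $\star$ is
Hermitian and that $\G$ is compact. As in \cite{GW}, and tacitly in
\cite{EKW}, the group is connected. This is no loss, see
Remark~\ref{rem:Connected}.

Fix any positive definite inner product on $\g$, an orthonormal basis
$e_1,\dots,e_n$ with structure constants $c^\ell_{jk}$, and the dual
basis $e^1,\dots,e^n$. Repeated indices are summed. We put
$\qJ_j=\qJ(e_j)$ and write $\Lie_j$ for the derivative along the
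fundamental vector field of $e_j$, both on $M$ and on $C$. The
defining relations of $\qJ$ then read
\begin{equation}
  \label{eq:Momentum}
  \qJ_j\star f-f\star\qJ_j=-\I\lambda\,\Lie_j f
  \quad\text{and}\quad
  \qJ_j\star\qJ_k-\qJ_k\star\qJ_j=\I\lambda\,c^\ell_{jk}\qJ_\ell
\end{equation}
for all $f\in\Cinfty(M)[[\lambda]]$.

Let $\A^{k,\ell}=\Lambda^k\g^*\otimes\Lambda^\ell\g\otimes\Cinfty(M)$.
The \emph{standard ordered quantum BRST algebra} $\A[[\lambda]]$ is
generated by $(\Cinfty(M)[[\lambda]],\star)$, the odd \emph{ghosts}
$e^j$ and the odd \emph{antighosts} $e_j$. Ghosts and antighosts
commute with functions and satisfy
\begin{equation}
  \label{eq:Clifford}
  e^je^k+e^ke^j=0,\qquad e_je_k+e_ke_j=0,\qquad
  e_je^k+e^ke_j=2\I\lambda\,\delta^k_j .
\end{equation}
The subspace $\A^{k,\ell}[[\lambda]]$ is spanned by the \emph{standard
ordered monomials}
$e^{i_1}\cdots e^{i_k}e_{j_1}\cdots e_{j_\ell}f$, and its elements
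have \emph{ghost number} $k-\ell$. An element of the subalgebra
$\A^{(0)}[[\lambda]]$ of ghost number zero is written as
$a=a_0+\dots+a_n$ with $a_k\in\A^{k,k}[[\lambda]]$. In particular,
$a_0\in\Cinfty(M)[[\lambda]]$.

Since compact groups are unimodular, the \emph{BRST charge} and the
\emph{BRST operator} are
\begin{equation}
  \label{eq:Charge}
  \Theta=e^j\qJ_j-\tfrac14\,c^\ell_{jk}\,e^je^ke_\ell
  \quad\text{and}\quad
  \qD=\frac{1}{\I\lambda}\ad(\Theta),
\end{equation}
where $\ad$ denotes the super commutator. One has $\Theta^2=0$ and
hence $\qD^2=0$. The words \emph{closed} and \emph{exact} always refer
to $\qD$, and the algebra $\A_\red$ is the cohomology of $\qD$ in
ghost number zero. By \eqref{eq:Momentum}, an invariant function
commutes with $\Theta$ and is therefore closed.

An invariant tubular neighbourhood of $C$ and a real invariant cut-off
function yield a linear \emph{prolongation}
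$\prol\colon\Cinfty(C)\to\Cinfty(M)$ with $\iota^*\prol=\id$, see
\cite[Sect.~3]{BHW}. It commutes with the action of $\G$, with the
$\Lie_j$ and with complex conjugation. Finally, consider the left
ideal
\begin{equation}
  \qI=\bigl\{f^j\star\qJ_j \bigm|
  f^1,\dots,f^n\in\Cinfty(M)[[\lambda]]\bigr\}.
\end{equation}
The following result is contained in
\cite[Prop.~26, Thm.~29, Thm.~32]{BHW}. A proof is given in
Appendix~\ref{sec:Appendix}.

\begin{proposition}[Bordemann, Herbig, Waldmann]
  \label{prop:BHW}
  \leavevmode
  \begin{enumerate}[label=\textit{\roman*.)}]
  \item There is a unique $\mathbb{C}[[\lambda]]$-linear map
    $\qres\colon\Cinfty(M)[[\lambda]]\to\Cinfty(C)[[\lambda]]$, the
    \emph{deformed restriction}, with $\ker\qres=\qI$ and
    $\qres\prol=\id$. It commutes with the $\Lie_j$.
  \item For closed $a\in\A^{(0)}[[\lambda]]$ the function $\qres a_0$
    is invariant, and it vanishes if and only if $a$ is exact. Hence
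    $[a]\mapsto\qres a_0$ is an isomorphism
    $\A_\red\to\Cinfty(C)^\G[[\lambda]]$ with inverse
    $\phi\mapsto[\prol\phi]$.
  \end{enumerate}
\end{proposition}

Under this isomorphism the product of $\A_\red$ becomes
$\phi\star_\red\psi=\qres(\prol\phi\star\prol\psi)$.

\subsection{The Involution and the BRST Quotient}

The involution of \cite{EKW} is the antilinear map on $\A[[\lambda]]$
with $(ab)^*=b^*a^*$ and
\begin{equation}
  f^*=\cc{f},\qquad (e^j)^*=-\I e_j,\qquad (e_j)^*=-\I e^j .
\end{equation}
These rules respect \eqref{eq:Clifford}. Reversing the order and
exchanging ghosts with antighosts takes a standard ordered monomial to
a standard ordered monomial. Thus $^*$ maps $\A^{k,\ell}[[\lambda]]$
to $\A^{\ell,k}[[\lambda]]$, and
\begin{equation}
  \label{eq:ScalarPart}
  (a^*)_0=\cc{a_0}\qquad\text{for all } a\in\A^{(0)}[[\lambda]].
\end{equation}
The \emph{adjoint BRST operator} is
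$\qD^*=\frac{1}{\I\lambda}\ad(\Theta^*)$. Applying $^*$ to a super
commutator gives $(\qD b)^*=(-1)^{|b|}\qD^*(b^*)$ for homogeneous $b$.
So $a\in\ker\qD^*$ means that $a^*$ is closed, and $a\in\image\qD^*$
means that $a^*$ is exact.

\begin{definition}[Reduced BRST $^*$-algebra \cite{EKW}]
  The \emph{reduced BRST $^*$-algebra} is
  \begin{equation}
    \label{eq:Quotient}
    \widetilde{\A}_\red
    =\frac{\ker\qD\cap\ker\qD^*\cap\A^{(0)}[[\lambda]]}
          {\image\qD\cap\image\qD^*\cap\A^{(0)}[[\lambda]]}
    =\frac{\{a\in\A^{(0)}[[\lambda]]\mid a,a^*\text{ closed}\}}
          {\{a\in\A^{(0)}[[\lambda]]\mid a,a^*\text{ exact}\}} .
  \end{equation}
\end{definition}

As $\qD$ is a super derivation of square zero, the numerator is a
$^*$-algebra, the denominator is a $^*$-ideal in it, and $[a]\mapsto[a]$
is a morphism of algebras $I\colon\widetilde{\A}_\red\to\A_\red$.

\section{Comparison of the Two Reduced Algebras}
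\label{sec:Comparison}

We can now state the main theorem of \cite{EKW}.

\begin{theorem}[Esposito, Kraft, Waldmann]
  \label{thm:Main}
  Let $(M,\star,\G,\qJ,C)$ be a Hamiltonian quantum $\G$-space with
  regular constraint surface, where $\G$ is compact and $\star$ is
  Hermitian. For every positive definite inner product on $\g$, the
  map $I$ is an isomorphism. Consequently,
  \begin{equation}
    \widetilde{\A}_\red\cong\Cinfty(C)^\G[[\lambda]]\cong\A_\red,
  \end{equation}
  where the first isomorphism is $[a]\mapsto\qres a_0$, with inverse
  $\phi\mapsto[\prol\phi]$.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}
  \label{lem:Average}
  If $f\in\qI$ and $\phi=\qres\cc{f}$ is invariant, then $\phi=0$.
\end{lemma}

\begin{proof}
  Write $f=f^j\star\qJ_j$. Since $\star$ is Hermitian and $\qJ_j$ is
  real, \eqref{eq:Momentum} gives
  \begin{equation}
    \cc{f}=\qJ_j\star\cc{f^j}
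    =\cc{f^j}\star\qJ_j-\I\lambda\,\Lie_j\cc{f^j}.
  \end{equation}
  The map $\qres$ annihilates the first term on the right and commutes
  with $\Lie_j$. Hence $\phi=\Lie_j\psi^j$ with
  $\psi^j=-\I\lambda\,\qres\cc{f^j}$. Now integrate, in each order of
  $\lambda$, against the normalized Haar measure. For $p\in C$ the
  invariance of $\phi$ yields
  \begin{equation}
    \phi(p)=\int_\G\phi(\Phi_g(p))\,\mathrm{d}g
    =\sum_j\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}
      \int_\G\psi^j\bigl(\Phi_{\exp(te_j)g}(p)\bigr)\,\mathrm{d}g
    =0,
  \end{equation}
  because by left invariance the last integral does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  By Proposition~\ref{prop:BHW}, every class in $\A_\red$ has a
  representative $\prol\phi$ with $\phi$ invariant. This function and
  its complex conjugate are invariant, hence closed. So $\prol\phi$
  defines a class in $\widetilde{\A}_\red$, and $I$ is surjective.

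  For injectivity, let $a\in\A^{(0)}[[\lambda]]$ be exact with $a^*$
  closed. We apply Proposition~\ref{prop:BHW} and
  \eqref{eq:ScalarPart}. Since $a$ is exact, $a_0\in\ker\qres=\qI$.
  Since $a^*$ is closed, $\qres(a^*)_0=\qres\cc{a_0}$ is invariant. By
  Lemma~\ref{lem:Average} this function vanishes, so $a^*$ is exact.
  Thus $[a]=0$ in \eqref{eq:Quotient}.

  Composing $I$ with the isomorphism of Proposition~\ref{prop:BHW}
  gives the remaining statements.
\end{proof}

The induced involution can be read off at once, which recovers the
corollary drawn in \cite{EKW}.

\begin{corollary}
  \label{cor:Hermitian}
  The isomorphism
  $\widetilde{\A}_\red\cong\Cinfty(C)^\G[[\lambda]]$ carries the
  involution to complex conjugation. In particular, if $\G$ acts
  freely on $C$, then the reduced star product $\star_\red$ on
  $M_\red=C/\G$ is Hermitian.
\end{corollary}

\begin{proof}
  For invariant $\phi$ one has
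  $[\prol\phi]^*=[\cc{\prol\phi}]=[\prol\cc{\phi}]$. For a free
  action, $\Cinfty(C)^\G=\Cinfty(M_\red)$.
\end{proof}

An invariant function $f$ on $M$ defines a class in
$\widetilde{\A}_\red$, so Corollary~\ref{cor:Hermitian} also gives
$\qres\cc{f}=\cc{\qres f}$. This is \cite[Cor.~4.6]{GW} for compact
groups.

\begin{remark}[Connectedness]
  \label{rem:Connected}
  Both $\A_\red$ and $\widetilde{\A}_\red$ depend only on the action
  of $\g$. For a disconnected compact group we may therefore apply the
  theorem to the identity component $\G^\circ$ and obtain
  $\widetilde{\A}_\red\cong\Cinfty(C)^{\G^\circ}[[\lambda]]\cong\A_\red$.
  This is also how the statement in \cite{EKW} has to be read: for a
  finite group one has $C=M$, and both algebras are all of
  $\Cinfty(M)[[\lambda]]$.
\end{remark}

\begin{remark}[Compactness]
  Lemma~\ref{lem:Average} does not extend to arbitrary proper actions.
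  Let $\G=\mathbb{R}$ act by translations on $T^*\mathbb{R}$, with the
  Weyl--Moyal product, $\qJ=p$ and $(\prol\phi)(q,p)=\phi(q)$. Then
  $f=q\star p$ lies in $\qI$, but $\cc{f}=f-\I\lambda$, and so
  $\qres\cc{f}=-\I\lambda$ is a non-zero invariant. We make no claim
  about Theorem~\ref{thm:Main} for non-compact groups.
\end{remark}

\appendix

\section{The BRST Cohomology in Ghost Number Zero}
\label{sec:Appendix}

We prove Proposition~\ref{prop:BHW} by a condensed form of the
argument in \cite{BHW}. Expanding \eqref{eq:Charge} in standard
ordered monomials gives the splitting $\qD=\qdelta+2\qdel$ into parts
of bidegree $(1,0)$ and $(0,-1)$, see \cite[Thm.~17]{BHW}. Here
$\qdel^2=0$ and
\begin{equation}
  \label{eq:Splitting}
  \qdelta f=-e^j\Lie_jf,\qquad
  \qdel(e_jf)=f\star\qJ_j,\qquad
  \qdel(e^jx)=-e^j\qdel x
\end{equation}
for functions $f$ and all $x\in\A[[\lambda]]$. Modulo $\lambda$, the
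map $\qdel$ is the classical Koszul differential $\partial$, the
insertion of $J$. Because $0$ is a regular value, the Koszul complex
$(\A^{0,\bullet},\partial)$ is exact in positive degrees and
$\partial\A^{0,1}=\ker\iota^*$, see \cite[Sect.~3]{BHW}.

\begin{proof}[Proof of Proposition~\ref{prop:BHW}]
  For the first part, note that
  $\Cinfty(M)=\ker\iota^*\oplus\image\prol$. Hence the complex
  \begin{equation*}
    \cdots\xrightarrow{\;\qdel\;}\A^{0,2}[[\lambda]]
    \xrightarrow{\;\qdel\;}\A^{0,1}[[\lambda]]
    \xrightarrow{\;\qdel\;}
    \bigl(\Cinfty(M)/\image\prol\bigr)[[\lambda]]
    \longrightarrow 0
  \end{equation*}
  is exact modulo $\lambda$. It is then exact: a cycle $x$ can be
  written as $x=\qdel y_0+\lambda x'$, where $x'$ is again a cycle,
  and iteration gives $x=\qdel(y_0+\lambda y_1+\cdots)$. We have
  $\qdel\A^{0,1}[[\lambda]]=\qI$, so exactness at the last term gives
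  \begin{equation}
    \label{eq:Decomposition}
    \Cinfty(M)[[\lambda]]
    =\qI+\prol\bigl(\Cinfty(C)[[\lambda]]\bigr).
  \end{equation}
  This sum is direct. Indeed, if $\qdel x$ lies in the second summand,
  then $x$ is a cycle of the above complex, hence a boundary, and
  $\qdel x=0$. So $\qres f$ is uniquely defined by the condition
  $f-\prol\qres f\in\qI$. By \eqref{eq:Momentum}, $\Lie_j$ is a
  derivation of $\star$ with $\Lie_j\qJ_k=-c^\ell_{jk}\qJ_\ell$. Thus
  it preserves both summands in \eqref{eq:Decomposition} and commutes
  with $\qres$.

  For the second part, let $a\in\A^{(0)}[[\lambda]]$ be closed, that
  is,
  \begin{equation}
    \label{eq:Closed}
    \qdelta a_{k-1}+2\qdel a_k=0\qquad\text{for all } k\geq1 .
  \end{equation}
  For $k=1$, this and \eqref{eq:Splitting} give $\Lie_ja_0\in\qI$. So
  $\Lie_j\qres a_0=0$ for all $j$, and $\qres a_0$ is invariant. If
  $a$ is exact, then $a_0\in\qdel\A^{0,1}[[\lambda]]=\qI$.

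  Conversely, suppose that $a_0\in\qI$, and let $a_k$ be the first
  non-zero component of $a$. We claim that $a_k=2\qdel b$ for some
  $b\in\A^{k,k+1}[[\lambda]]$. For $k=0$ this is the assumption. For
  $k\geq1$ we have $\qdel a_k=0$ by \eqref{eq:Closed}, and the claim
  follows from the exact complex above and the last rule in
  \eqref{eq:Splitting}. Now $a-\qD b$ is closed and its components
  with index at most $k$ vanish. After at most $n+1$ such steps we
  reach zero, so $a$ is exact. Finally, for invariant $\phi$ the
  function $\prol\phi$ is closed and $\qres\prol\phi=\phi$.
\end{proof}

\end{document}
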